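\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Uch}{Uch}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
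\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\sE}{\mathscr E}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfZ}{\mathsf Z}
\newcommand{\sR}{{}^{*}\!R}

\begin{document}
\title{Parameters of depth-zero Hecke algebras via Alvis--Curtis duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field. By work of Morris and of Adler, Fintzen, Mishra and Ohara, the Hecke algebra of a depth-zero type for $G$ is a semi-direct product of an affine Hecke algebra and a twisted group algebra. Ohara proved that the affine Hecke algebra is that of a unipotent type for a group split over an unramified extension, and deduced a version of Lusztig's conjecture on parameters.

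We give a shorter proof of this theorem, with no restriction on $G$ or on the residue characteristic. Each parameter is an eigenvalue of one central element in the group algebra of a finite reductive group, and this eigenvalue can be read off from multiplicities in Deligne--Lusztig characters. The proof therefore needs no compatibility between Jordan decomposition and Harish-Chandra induction. It also shows that any cuspidal unipotent representation of the relevant finite group can be used to define the unipotent type.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC2020: 22E50, 20C08, 20C33}
\footnotetext{Keywords: depth-zero types, affine Hecke algebras, unipotent representations, Alvis--Curtis duality}}

\setcounter{tocdepth}{2}
\tableofcontents

\numberwithin{equation}{section}
\section{Introduction}

The theory of types turns questions about smooth representations of a $p$-adic group into questions about modules over Hecke algebras. The main numerical invariants of these algebras are the parameters in their quadratic relations. Lusztig computed the parameters for unipotent representations (\cite{Lus95,Lus02}) and conjectured that no others occur (\cite[\S1(a)]{Lus20}). Ohara (\cite{Oha25}) proved this for all depth-zero types, and hence for all Bernstein blocks under tameness assumptions. The purpose of this paper is to give a simpler proof of Ohara's theorem.

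To state it, let $G$ be a connected reductive group over a non-archimedean local field $F$, and let $(K,\rho)$ be a depth-zero type for $G$. Extending work of Morris (\cite{Mor93}), Adler, Fintzen, Mishra and Ohara (\cite{AFMOa}) constructed an isomorphism
\[
\cH(G(F),(K,\rho))\simeq \bC[\Omega,\mu]\ltimes \cH(W_{\aff},q).
\]
The affine Weyl group $W_{\aff}$ is generated by the reflections in certain hyperplanes, called \emph{relevant}, in an affine subspace of the building of $G$. The type is built from a cuspidal representation of a finite reductive group, which occurs in the Deligne--Lusztig character of some character $\theta$ of a torus. The affine roots of $G$ whose coroots are orthogonal to $\theta$ define a set of reflections on which Frobenius acts. We call a group $G'$ an \emph{unramified model} if it splits over an unramified extension of $F$ and its affine roots define the same reflections with the same Frobenius action (Definition~\ref{def:model}).

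\begin{theorem*}[Lemma~\ref{lem:model} and Theorem~\ref{thm:main}]
Unramified models exist, and each of them carries a unipotent type attached to the same point of the apartment as $(K,\rho)$. Every such unipotent type has the same relevant hyperplanes, the same affine Weyl group and the same parameters as $(K,\rho)$.
\end{theorem*}

This contains \cite[Theorem~4.4.1]{Oha25}, which is the statement for one particular model $G_\theta$ and one particular unipotent type.

Comparisons of this kind go back to Bushnell and Kutzko (\cite{BK93}) for general linear groups and to Roche (\cite{Roc98}) for principal series of split groups. Solleveld (\cite{Sol25}) proved Lusztig's conjecture for most simple groups. For finite reductive groups with connected center, the parameters were determined by Lusztig (\cite[Chapter~8]{Lus84}), and Lust and Stevens (\cite{LS20}) applied this to depth-zero representations of classical groups. None of these comparisons is used below.

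Ohara's proof expresses each parameter as the ratio of the dimensions of two representations of a finite group. It compares these ratios by means of the theorem that Jordan decomposition commutes with Harish-Chandra induction (\cite[Corollary~4.7.6]{GM20}). That theorem concerns simple groups with connected center. The Jordan decomposition of \cite{DM90} must therefore be followed through regular embeddings, products, Weil restrictions and passages to dual groups. Separate arguments treat disconnected stabilizers and characterize the relevant hyperplanes. Mishra (\cite[Theorem~1.2]{Mis26}) has given a second proof for tamely ramified $G$ with $p$ prime to the order of the Weyl group. It uses Clifford theory and the degree formula for Jordan decomposition, and it also characterizes the isomorphism by supports. For $p\geq5$, Arote and Mishra (\cite{AM26}) construct Jordan decompositions commuting with Harish-Chandra induction for all connected reductive groups over finite fields.

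Our argument never has to match the two constituents of one induced representation with those of another, because a single constituent determines the parameter. Beyond basic Deligne--Lusztig theory and duality, it takes two results from the character theory of finite reductive groups, both due to Lusztig. The first is the existence of a bijection preserving Deligne--Lusztig multiplicities (Theorem~\ref{thm:lusztig}); any such bijection will do. The second is the number of cuspidal unipotent characters in the classical types and in types $E_6$ and $E_7$, with the fact that those of $E_6$ and $E_7$ are not real.

From \cite{Oha25} we take the plan of comparing dimension ratios one hyperplane at a time, and the idea of rescaling the affine roots to obtain an unramified group. That Alvis--Curtis duality (\cite{Alv79,Cur80}) exchanges the two constituents of a corank-one induction is classical; compare \cite[\S4]{HL80} and \cite[\S10.5]{Car85}. Our treatment of cuspidal supports adapts the usual proof that Jordan decomposition preserves cuspidality (\cite[Theorem~3.2.22]{GM20}). No result of \cite{Oha25} is used in the proofs.

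\subsection*{Outline of the argument and organization of the paper}

In Section~\ref{sec:central} we study the alternating sum $z$ of the idempotents of the unipotent radicals in a finite reductive group. On a representation induced from a cuspidal one in corank one, $z$ is a multiple of the composite of the two standard intertwining operators. Its eigenvalues there are the dimension ratio and its inverse. This one computation handles relevance, disconnected stabilizers and disconnected centers.

In Section~\ref{sec:finite} we compare parameters over finite fields. By duality, the eigenvalue of $z$ on an irreducible representation is determined up to sign by Deligne--Lusztig multiplicities. The same multiplicities locate the Levi subgroup of the cuspidal support. Hence our parameter is that of \emph{some} cuspidal unipotent representation of the expected Levi subgroup. All of these representations turn out to have the same parameter.

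In Section~\ref{sec:padic} we recall the Hecke algebras of \cite{AFMOa}, construct unramified models and prove the theorem. The application to Lusztig's conjecture is in \S\ref{subsec:blocks}.

\subsection*{General notation}

Representations are complex, and Deligne--Lusztig characters are viewed as complex characters through an isomorphism $\overline{\mathbb Q}_\ell\simeq\bC$. The space of $\ind_K^H(\rho)$ consists of the compactly supported functions $f$ with $f(kg)=\rho(k)f(g)$, and $H$ acts by right translation.

Let $\pi$ be a finite-dimensional representation of length at most two. We put $q(\pi)=1$ if $\pi$ is irreducible. Otherwise $q(\pi)\geq1$ is the ratio of the dimensions of its two constituents.

Parabolic subgroups are defined over the ground field, and a Levi subgroup is a Levi factor, defined over that field, of a parabolic subgroup. We write $A_L$ for the maximal split central torus of $L$. The \emph{corank} of a Levi subgroup $L$ of $G$ is $\dim A_L-\dim A_G$. The corank $c(Q)$ of a parabolic subgroup $Q$ is that of its Levi factors. Over a finite field, $R_{\sfL}^{\sfG}$ and $\sR_{\sfL}^{\sfG}$ denote Harish-Chandra induction and restriction.

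\section{The $q$-parameter as an eigenvalue of a central element}\label{sec:central}

This section uses only the definition of cuspidality and the structure of parabolic subgroups.

Let $\sfG$ be a connected reductive group over a finite field $\ff$ of characteristic $p$. For a parabolic subgroup $\sfQ$, let $U_{\sfQ}$ be the group of $\ff$-points of its unipotent radical. In $\bC[\sfG(\ff)]$ we define
\[
e_{\sfQ}=\frac1{\abs{U_{\sfQ}}}\sum_{n\in U_{\sfQ}}n,
\qquad
z=-\sum_{\sfQ}(-1)^{c(\sfQ)}e_{\sfQ},
\]
where $\sfQ$ runs over all parabolic subgroups, including $\sfG$. The element $z$ is fixed by every $\ff$-automorphism of $\sfG$, so it is central. For an irreducible representation $\chi$ of $\sfG(\ff)$, let $\delta(\chi)$ be the absolute value of the scalar by which $z$ acts on $\chi$.

Let $\sfM$ be a Levi subgroup of corank one, and let $\sfP$ and $\overline\sfP$ be the two parabolic subgroups with Levi factor $\sfM$. Put $U=U_{\sfP}$ and $\overline U=U_{\overline\sfP}$. We fix the following data.
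\begin{itemize}
\item A finite group $\Gamma$ containing $\sfG(\ff)$ as a normal subgroup, with an action on $\sfG$ by $\ff$-automorphisms. The action is required to induce conjugation on $\sfG(\ff)$ and to extend the inner action of $\sfG(\ff)$ on $\sfG$.
\item A subgroup $\Gamma_{\sfM}\supseteq\sfM(\ff)$ that stabilizes $\sfP$ and $\overline\sfP$ and satisfies $\Gamma=\Gamma_{\sfM}\,\sfG(\ff)$.
\item An irreducible representation $\rho$ of $\Gamma_{\sfM}$ whose restriction to $\sfM(\ff)$ contains an irreducible cuspidal representation $\rho_0$.
\end{itemize}
Then $z$ is central in $\bC[\Gamma]$. We have $\Gamma_{\sfM}\cap\sfG(\ff)=\sfM(\ff)$, because parabolic subgroups are self-normalizing. The restriction of $\rho$ to $\sfM(\ff)$ is a sum of conjugates of $\rho_0$, so it is cuspidal. We inflate $\rho$ to $\Gamma_{\sfM}U$ and to $\Gamma_{\sfM}\overline U$, and put
\[
\pi=\ind_{\Gamma_{\sfM}U}^{\Gamma}(\rho),\qquad \overline\pi=\ind_{\Gamma_{\sfM}\overline U}^{\Gamma}(\rho).
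\]
The standard intertwining operators $\Theta\colon\pi\to\overline\pi$ and $\overline\Theta\colon\overline\pi\to\pi$ are
\[
(\Theta f)(g)=\frac1{\abs{\overline U}}\sum_{\overline n\in\overline U}f(\overline n g),
\qquad
(\overline\Theta f)(g)=\frac1{\abs{U}}\sum_{n\in U}f(ng).
\]

\begin{proposition}\label{prop:central}
\begin{enumerate}[(1)]
\item We have $\pi(z)=\abs U\cdot\overline\Theta\circ\Theta$.
\item The length of $\pi$ is at most two. If $\pi$ is irreducible, then $z$ acts by $1$. If $\pi=\pi_1\oplus\pi_2$ with both summands nonzero, then $z$ acts on $\pi_1$ by $\dim\pi_2/\dim\pi_1$ and on $\pi_2$ by $\dim\pi_1/\dim\pi_2$.
\end{enumerate}
\end{proposition}

Besides the case $\Gamma=\sfG(\ff)$, we will need two others. In \S\ref{subsec:center}, $\Gamma$ comes from a regular embedding of $\sfG$. In \S\ref{subsec:review}, it is a finite quotient of a group containing a parahoric subgroup.

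\begin{proof}
Let $f\in\pi$ and let $\sfQ$ be a parabolic subgroup. The vector
\[
(e_{\sfQ}f)(1)=\frac1{\abs{U_{\sfQ}}}\sum_{n\in U_{\sfQ}}f(n)
\]
is fixed by $\rho(U_{\sfQ}\cap\sfP(\ff))$. The group $\sfP\cap\sfQ$ contains a maximal torus of $\sfG$ defined over $\ff$. This torus lies in a Levi factor $\sfM_1=n^{-1}\sfM n$ of $\sfP$, with $n\in U$. Then $\sfQ\cap\sfM_1$ is a parabolic subgroup of $\sfM_1$, and its unipotent radical lies in that of $\sfQ$ (\cite[Proposition~2.1]{DM91}). By cuspidality, $(e_{\sfQ}f)(1)=0$ unless $\sfQ\supseteq\sfM_1$. Since $\sfM$ has corank one, we obtain
\begin{equation}\label{eq:vanish}
(e_{\sfQ}f)(1)=0\quad\text{unless $\sfQ$ is $\sfG$, $\sfP$, or $n^{-1}\overline\sfP n$ for some $n\in U$.}
\end{equation}
In $(zf)(1)$, the terms for $\sfG$ and $\sfP$ are $-f(1)$ and $f(1)$, and they cancel. The subgroups $n^{-1}\overline\sfP n$ are distinct, and the term for $n^{-1}\overline\sfP n$ is $(\Theta f)(n)$. Hence
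\begin{equation}\label{eq:zf}
(zf)(1)=\sum_{n\in U}(\Theta f)(n)=\frac1{\abs{\overline U}}\sum_{n\in U}\sum_{\overline n\in\overline U}f(\overline n n).
\end{equation}
So the two sides of (1), applied to $f$, have the same value at $1$. Both commute with $\Gamma$, and (1) follows.

Suppose that $f$ is supported on $\Gamma_{\sfM}U$. Then only $\overline n=1$ contributes to \eqref{eq:zf}, and $(zf)(1)=f(1)$ because $\abs U=\abs{\overline U}$. Decompose $\pi$ according to the cosets $\Gamma_{\sfM}Ug$. We have shown that one diagonal block of $\pi(z)$ is the identity. The same holds for all of them by equivariance, so
\begin{equation}\label{eq:trace}
\tr(z,\pi)=\dim\pi .
\end{equation}

Applying \eqref{eq:vanish} to the translates of $f$ and the conjugates of $\sfQ$ shows that $e_{\sfQ}$ kills $\pi$ when $c(\sfQ)\geq2$. Let $\pi_i$ be an irreducible subrepresentation of $\pi$. By Frobenius reciprocity, $\pi_i^U$ contains $\rho$. Counting only the $\sfG(\ff)$-conjugates of $\sfP$ in the sum below, we get
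\begin{align*}
\tr(z,\pi_i)&=-\dim\pi_i+\sum_{c(\sfQ)=1}\dim\pi_i^{U_{\sfQ}}\\
&\geq-\dim\pi_i+[\sfG(\ff):\sfP(\ff)]\dim\rho=\dim\pi-\dim\pi_i .
\end{align*}
Write $\pi$ as a sum of $k$ irreducible subrepresentations and add these inequalities. With \eqref{eq:trace} this gives $\dim\pi\geq(k-1)\dim\pi$, so $k\leq2$. If $k=2$, both inequalities are equalities, so $\tr(z,\pi_1)=\dim\pi_2$ and $\tr(z,\pi_2)=\dim\pi_1$. If $k=1$, we use \eqref{eq:trace}. Schur's lemma now gives (2).
\end{proof}

\begin{corollary}\label{cor:central}
\begin{enumerate}[(1)]
\item The operator $\overline\Theta\circ\Theta$ is a scalar if and only if $q(\pi)=1$.
\item For every irreducible constituent $\chi$ of $R_{\sfM}^{\sfG}(\rho_0)$, we have
\[
q(\pi)=q\bigl(R_{\sfM}^{\sfG}(\rho_0)\bigr)=\max\{\delta(\chi),\delta(\chi)^{-1}\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By the proposition, the eigenvalues of $z$ on $\pi$ are $q(\pi)$ and $q(\pi)^{-1}$, and (1) follows. The same description holds for $R_{\sfM}^{\sfG}(\rho_0)$, by taking $\Gamma=\sfG(\ff)$. The restriction of $\pi$ to $\sfG(\ff)$ is $R_{\sfM}^{\sfG}(\rho|_{\sfM(\ff)})$, which contains $\chi$. So $\delta(\chi)$ is an eigenvalue of $z$ on both representations, and (2) follows.
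\end{proof}

The last equality in (2) also holds for $\sfM=\sfG$, since $z$ acts by $-1$ on a cuspidal representation.

\numberwithin{equation}{subsection}
\section{Comparison of $q$-parameters over finite fields}\label{sec:finite}

We now show that the parameter of a cuspidal representation is a unipotent parameter. The group on the unipotent side is specified only through its Weyl group, so root lengths play no role.

\subsection{The setting}\label{subsec:setting}

Let $\sfT$ be a maximal torus of $\sfG$ defined over $\ff$. Put $V=X_*(\sfT)\otimes\bR$, and let $\sigma$ be the automorphism of finite order by which Frobenius acts on $V$. In this section $\sfM$ is the centralizer of the maximal split subtorus of $\sfT$. This subtorus is $A_{\sfM}$. The roots of $\sfM$ are the roots of $\sfG$ that vanish on $V^\sigma$. The corank of $\sfM$ is the dimension of the span of the restrictions to $V^\sigma$ of the roots of $\sfG$.

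Let $\theta$ be a character of $\sfT(\ff)$. We say that $\lambda\in X_*(\sfT)$ is \emph{orthogonal} to $\theta$ if $\theta\circ N_{\ff'/\ff}\circ\lambda$ is trivial on $\ff'^{\times}$, where $\ff'$ is a finite extension that splits $\sfT$. These $\lambda$ form a $\sigma$-stable subgroup. Hence the set $\Phi_\theta$ of roots whose coroots are orthogonal to $\theta$ is stable under $\sigma$ and under its own reflections. Let $W_\theta$ be its Weyl group, and let $W_{\sfM,\theta}$ be the analogous group for $\sfM$.

Let $\sfG'$ be a second connected reductive group over $\ff$, with a maximal torus $\sfT'$ defined over $\ff$. We assume:
\begin{equation}\label{eq:match}
\parbox{0.8\textwidth}{there is a Frobenius-equivariant identification $X_*(\sfT')\otimes\bR=V$ under which the Weyl group of $(\sfG',\sfT')$ is $W_\theta$.}
\end{equation}
Let $\sfM'$ be the centralizer in $\sfG'$ of the maximal split subtorus of $\sfT'$. By \eqref{eq:match}, the roots of $\sfG'$ are proportional to the members of $\Phi_\theta$, and conversely. So the Weyl group of $\sfM'$ is $W_{\sfM,\theta}$, and the corank of $\sfM'$ is at most that of $\sfM$.

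\subsection{Statement of the comparison}

\begin{proposition}\label{prop:finite}
Assume \eqref{eq:match}, and suppose that $\sfM$ has corank at most one. Let $\rho_0$ be an irreducible cuspidal representation of $\sfM(\ff)$ that occurs in $R_{\sfT}^{\sfM}(\theta)$. Then $\sfM'(\ff)$ has an irreducible cuspidal unipotent representation, and every such representation $u$ satisfies
\[
q\bigl(R_{\sfM}^{\sfG}(\rho_0)\bigr)=q\bigl(R_{\sfM'}^{\sfG'}(u)\bigr).
\]
\end{proposition}

The proof is given in \S\ref{subsec:proof}, after three preliminary steps.

\subsection{Reduction to a connected center}\label{subsec:center}

Choose a regular embedding $\sfG\subseteq\widetilde\sfG$. Thus $\widetilde\sfG$ has connected center and the same derived group as $\sfG$. Let $\widetilde\sfT$ and $\widetilde\sfM$ be the products of $\sfT$ and $\sfM$ with the center of $\widetilde\sfG$, and extend $\theta$ to a character $\widetilde\theta$ of $\widetilde\sfT(\ff)$. The restriction of $R_{\widetilde\sfT}^{\widetilde\sfM}(\widetilde\theta)$ to $\sfM(\ff)$ is $R_{\sfT}^{\sfM}(\theta)$ (\cite[Proposition~13.22]{DM91}). So some irreducible constituent $\widetilde\rho_0$ of the former contains $\rho_0$. It is cuspidal, since $\sfM$ and $\widetilde\sfM$ have the same unipotent radicals. Corollary~\ref{cor:central}(2), with $\Gamma=\widetilde\sfG(\ff)$ and $\Gamma_{\sfM}=\widetilde\sfM(\ff)$, gives
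\[
q\bigl(R_{\widetilde\sfM}^{\widetilde\sfG}(\widetilde\rho_0)\bigr)=q\bigl(R_{\sfM}^{\sfG}(\rho_0)\bigr).
\]
(In corank zero both sides are $1$.)

The coroots take values in $\sfT$, so $\Phi_{\widetilde\theta}=\Phi_\theta$. Let $\sfZ$ be the torus $\widetilde\sfG/\sfG$. Then $X_*(\widetilde\sfT)\otimes\bR$ is the direct sum of $V$ and a Frobenius-stable central subspace isomorphic to $X_*(\sfZ)\otimes\bR$. Hence \eqref{eq:match} holds for $\widetilde\sfG$ and $\sfG'\times\sfZ$. The factor $\sfZ$ changes neither the unipotent representations nor their parameters.

We may therefore assume, for the rest of this section, that $\sfG$ has connected center. Then so does $\sfM$.

\subsection{Multiplicities in Deligne--Lusztig characters}

For $w\in W_\theta$, let $\sfT_w\subseteq\sfG$ and $\sfT'_w\subseteq\sfG'$ be the maximal tori obtained by twisting $\sfT$ and $\sfT'$ by $w$. For $w\in W_{\sfM,\theta}$ we take them inside $\sfM$ and $\sfM'$. Both tori have cocharacter space $V$, with Frobenius acting by $w\sigma$. So they have the same split rank $r_w$ and the same number $t_w$ of rational points:
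\[
r_w=\dim V^{w\sigma},\qquad t_w=\bigl|\det(\abs\ff-w\sigma)\bigr|.
\]
As in \cite[\S5]{DL76}, we may view $\theta$ as a character of $X_*(\sfT)$. It is fixed by $W_\theta$, and so gives a character $\theta_w$ of $\sfT_w(\ff)$. Put
\[
R_w^{\sfG}=R_{\sfT_w}^{\sfG}(\theta_w),\qquad R_w^{\sfG'}=R_{\sfT'_w}^{\sfG'}(1),
\]
and define $R_w^{\sfM}$ and $R_w^{\sfM'}$ likewise for $w\in W_{\sfM,\theta}$. Let $\sE(\sfG,\theta)$ be the set of irreducible constituents of the $R_w^{\sfG}$. The constituents of the $R_w^{\sfG'}$ form the set $\Uch(\sfG')$ of unipotent representations.

A class function is \emph{uniform} if it is a linear combination of Deligne--Lusztig characters. We write $\epsilon_{\sfG}$ for $-1$ raised to the split rank of $\sfG$. We will use the following standard facts.
\begin{enumerate}[(a)]
\item We have $R_{\sfL}^{\sfG}R_{\sfS}^{\sfL}(\eta)=R_{\sfS}^{\sfG}(\eta)$ for a maximal torus $\sfS$ of a Levi subgroup $\sfL$. The degree of $R_{\sfS}^{\sfG}(\eta)$ is $\epsilon_{\sfG}\epsilon_{\sfS}\abs{\sfG(\ff)}_{p'}/\abs{\sfS(\ff)}$. The regular character $\reg$ is uniform. See \cite[8.2, 7.1, 7.5]{DL76}.
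\item Since the center is connected, $W_\theta$ is the full stabilizer of $\theta$ in the Weyl group. A member of $\sE(\sfG,\theta)$ is orthogonal to $R_{\sfS}^{\sfG}(\eta)$ unless $(\sfS,\eta)$ is $\sfG(\ff)$-conjugate to some $(\sfT_w,\theta_w)$. The product $\langle R_w^{\sfG},R_{w'}^{\sfG}\rangle$ is the number of elements of $W_\theta$ that conjugate $w\sigma$ to $w'\sigma$. See \cite[5.13, 6.3, 6.8]{DL76}. For the trivial character, these statements hold with no condition on the center.
\item Let $\sfL_I$ be the standard Levi subgroup attached to a set $I$ of simple relative roots. The Alvis--Curtis duality $D=\sum_I(-1)^{\abs I}R_{\sfL_I}^{\sfG}\sR_{\sfL_I}^{\sfG}$ is self-adjoint and satisfies $DR_{\sfS}^{\sfG}(\eta)=\epsilon_{\sfG}\epsilon_{\sfS}R_{\sfS}^{\sfG}(\eta)$. See \cite{DL83} and \cite[Chapters~8 and~12]{DM91}.
\end{enumerate}

\begin{lemma}\label{lem:uniform}
Let $\tau$ be a representation of $\sfG(\ff)$ whose irreducible constituents lie in $\sE(\sfG,\theta)$. Put $m_w=\langle\tau,R_w^{\sfG}\rangle$ and $C=\abs{\sfG(\ff)}_{p'}/\abs{W_\theta}$. Then
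\[
\dim\tau=C\,\Bigl|\sum_{w\in W_\theta}(-1)^{r_w}\frac{m_w}{t_w}\Bigr|,
\qquad
\abs{\tr(z,\tau)}=C\,\Bigl|\sum_{w\in W_\theta}\frac{m_w}{t_w}\Bigr|.
\]
The same formulas hold for sums of unipotent representations of $\sfG'(\ff)$, with $\sfG'$ in place of $\sfG$.
\end{lemma}

\begin{proof}
Let $\sfP_I$ be the standard parabolic subgroup with Levi factor $\sfL_I$. The dimension of $R_{\sfL_I}^{\sfG}\sR_{\sfL_I}^{\sfG}\tau$ is the sum of $\tr(e_{\sfQ},\tau)$ over the conjugates $\sfQ$ of $\sfP_I$. Hence
\[
\tr(z,\tau)=\pm(D\tau)(1)=\pm\langle\tau,D\,\reg\rangle,\qquad \dim\tau=\langle\tau,\reg\rangle .
\]
Both $\reg$ and $D\,\reg$ are uniform, by (a) and (c). In these two scalar products we may therefore replace $\tau$ by its orthogonal projection to the uniform functions. By (b), the projection is $\abs{W_\theta}^{-1}\sum_w m_wR_w^{\sfG}$. Finally, (a) and (c) give
\[
R_w^{\sfG}(1)=\epsilon_{\sfG}(-1)^{r_w}\frac{\abs{\sfG(\ff)}_{p'}}{t_w},
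\qquad
(DR_w^{\sfG})(1)=\frac{\abs{\sfG(\ff)}_{p'}}{t_w}.
\]
The proof for $\sfG'$ is the same.
\end{proof}

We need Lusztig's classification only in the following numerical form.

\begin{theorem}[{\cite[Main Theorem~4.23]{Lus84}}]\label{thm:lusztig}
There are a bijection $\chi\mapsto\chi'$ from $\sE(\sfG,\theta)$ to $\Uch(\sfG')$ and a sign $\epsilon$ such that $\langle\chi,R_w^{\sfG}\rangle=\epsilon\langle\chi',R_w^{\sfG'}\rangle$ for all $w\in W_\theta$.
\end{theorem}

Lusztig's parameter set and multiplicities depend only on the Weyl group $W_\theta$ with its Frobenius action, which is why \eqref{eq:match} suffices. In the language of \cite{GM20}, Theorem~2.6.4 there gives such a bijection onto the unipotent characters of a centralizer in the dual group. Theorem~2.4.1 there says that unipotent characters, with their multiplicities in the $R_w$, depend only on the Weyl group with its Frobenius action.

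\subsection{Independence of the unipotent representation}

The next lemma can be read off from the tables in \cite{Lus78}, but it has a short proof that computes no parameter. We use two facts.
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item Pulling back from the adjoint group is a bijection on irreducible unipotent representations (\cite[7.10]{DL76}).
\item A simple group of type $A_n$, ${}^2\!A_n$, $B_n$, $C_n$, $D_n$ or ${}^2\!D_n$ has at most one cuspidal unipotent character. A split group of type $E_6$ or $E_7$ has exactly two, and they are complex conjugates of each other. See \cite[\S13.7]{Car85}, and \cite{Gec03} or \cite[\S4.5]{GM20} for the character fields, which are $\mathbb Q(\sqrt{-3})$ and $\mathbb Q(\sqrt{-\abs\ff})$.
\end{enumerate}

\begin{lemma}\label{lem:independent}
If $\sfM'$ has corank at most one in $\sfG'$, then $q(R_{\sfM'}^{\sfG'}(u))$ is the same for all irreducible cuspidal unipotent representations $u$ of $\sfM'(\ff)$.
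\end{lemma}

\begin{proof}
In corank zero the value is $1$, so let the corank be one. By (d), $u$ is pulled back from the image of $\sfM'$ in $\sfG'_{\ad}$. Parabolic induction commutes with this pullback. The constituents of the induced representation are unipotent, so they stay irreducible under pullback. We may thus take $\sfG'$ adjoint.

Then $\sfG'$ is a product of Weil restrictions of absolutely simple groups, and $\sfM'$ contains all factors but one. The factors contained in $\sfM'$ multiply the dimensions of all constituents by the same number. After replacing $\ff$ by a finite extension, we may therefore take $\sfG'$ absolutely simple.

The Dynkin diagram of $\sfM'$ is now a proper subdiagram of a connected diagram. It has no component of type $G_2$, $F_4$ or $E_8$, and at most one of type $E_6$ or $E_7$. A connected diagram properly containing $D_4$ has no automorphism of order three, and one properly containing $E_6$ has no nontrivial automorphism. So the forms ${}^3\!D_4$ and ${}^2\!E_6$ do not occur in $\sfM'$. By (d) and (e), $u$ is unique up to taking the contragredient. This operation commutes with parabolic induction and preserves dimensions.
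\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}\label{subsec:proof}

Choose an irreducible constituent $\chi$ of $R_{\sfM}^{\sfG}(\rho_0)$. The representation $\sR_{\sfM}^{\sfG}\chi$ contains $\rho_0$, and it is cuspidal by the Mackey formula. Its component in $\sE(\sfM,\theta)$ thus has positive dimension. By Lemma~\ref{lem:uniform} for $\sfM$, there is $w_0\in W_{\sfM,\theta}$ with
\[
\langle\chi,R_{w_0}^{\sfG}\rangle=\langle\sR_{\sfM}^{\sfG}\chi,R_{w_0}^{\sfM}\rangle\neq0 .
\]
In particular $\chi\in\sE(\sfG,\theta)$. Let $\chi'$ be the unipotent representation given by Theorem~\ref{thm:lusztig}. Dividing the second formula of Lemma~\ref{lem:uniform} by the first, for $\chi$ and for $\chi'$, we find
\begin{equation}\label{eq:delta}
\delta(\chi)=\delta(\chi').
\end{equation}

We have $\langle\sR_{\sfM'}^{\sfG'}\chi',R_{w_0}^{\sfM'}\rangle=\langle\chi',R_{w_0}^{\sfG'}\rangle\neq0$. So $\sR_{\sfM'}^{\sfG'}\chi'$ has an irreducible unipotent constituent $u_1$. We claim that $u_1$ is cuspidal.

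Suppose not. Then $\sR_{\sfL}^{\sfG'}\chi'\neq0$ for some proper Levi subgroup $\sfL$ of $\sfM'$. A nonzero representation is not orthogonal to the regular character, which is uniform. Hence $\langle\chi',R_{\sfS}^{\sfG'}(\eta)\rangle\neq0$ for some maximal torus $\sfS$ of $\sfL$ and some character $\eta$. Since $\chi'$ is unipotent, $\eta=1$. The torus $\sfS$ is $\sfM'(\ff)$-conjugate to $\sfT'_w$ for some $w\in W_{\sfM,\theta}$. Thus $\langle\chi',R_w^{\sfG'}\rangle\neq0$, and
\[
r_w\geq\dim A_{\sfL}>\dim A_{\sfM'}=\dim V^\sigma=\dim A_{\sfM}.
\]
It follows that the centralizer in $\sfM$ of the maximal split subtorus of $\sfT_w$ is a proper Levi subgroup. By (a), $R_w^{\sfM}$ is induced from this subgroup, so it is orthogonal to the cuspidal representation $\sR_{\sfM}^{\sfG}\chi$. Therefore $\langle\chi,R_w^{\sfG}\rangle=0$. This contradicts Theorem~\ref{thm:lusztig} and proves the claim.

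So $u_1$ is a cuspidal unipotent representation of $\sfM'(\ff)$, and $\chi'$ is a constituent of $R_{\sfM'}^{\sfG'}(u_1)$. Corollary~\ref{cor:central}(2) and \eqref{eq:delta} give
\[
q\bigl(R_{\sfM}^{\sfG}(\rho_0)\bigr)=\max\{\delta(\chi),\delta(\chi)^{-1}\}=\max\{\delta(\chi'),\delta(\chi')^{-1}\}=q\bigl(R_{\sfM'}^{\sfG'}(u_1)\bigr).
\]
By Lemma~\ref{lem:independent}, we may replace $u_1$ by any $u$. \qed

\section{Affine Hecke algebras of depth-zero types}\label{sec:padic}

In this section we apply Proposition~\ref{prop:finite} at each hyperplane and obtain the main theorem.

\subsection{Notation}

Let $F$ be a non-archimedean local field with residue field $\ff$ and uniformizer $\varpi$. Let $F^{\unr}$ be its maximal unramified extension, with Frobenius automorphism $\sigma$. Let $G$ be a connected reductive group over $F$, with enlarged building $\cB(G,F)$. For $x\in\cB(G,F)$, we write $G(F)_x\supseteq G(F)_{x,0}\supseteq G(F)_{x,0+}$ for the stabilizer, the parahoric subgroup and its pro-$p$ radical. The connected reductive quotient is $\sfG_x$, so that $\sfG_x(\ff)=G(F)_{x,0}/G(F)_{x,0+}$. An affine root $a$ has gradient $\dot a$ and defines a reflection $s_a$. For Bruhat--Tits theory we refer to \cite[\S3.5]{Tit79} and \cite[Chapters~8 and~9]{KP23}.

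\subsection{Depth-zero types and their Hecke algebras}\label{subsec:review}

We first recall the setting of \cite[Section~5]{AFMOa}. Let $M$ be a Levi subgroup of $G$, and fix an admissible embedding $\cB(M,F)\subseteq\cB(G,F)$. Let $x_0\in\cB(M,F)$ be a point whose image in the reduced building of $M$ is a vertex. Put
\[
\cA_{x_0}=x_0+X_*(A_M)\otimes\bR .
\]
The parahoric subgroup of $M$ at $x\in\cA_{x_0}$, and its reductive quotient $\sfM$, do not depend on $x$. A point $x\in\cA_{x_0}$ is \emph{generic} if $\sfG_x=\sfM$. We assume that $x_0$ is generic. The non-generic points form the union of a locally finite set $\fH$ of affine hyperplanes.

Let $\rho_0$ be an irreducible cuspidal representation of $\sfM(\ff)$. Let $K_M$ be either $M(F)_{x_0,0}$ or $M(F)_{x_0}$, and let $\rho_M$ be an irreducible representation of $K_M$ containing the inflation of $\rho_0$. For $x\in\cA_{x_0}$ put $K_x=K_M\,G(F)_{x,0}$. For generic $x$, let $\rho_x$ be the representation of $K_x$ that extends $\rho_M$ and is trivial on $G(F)_{x,0+}$. The pair $(K_{x_0},\rho_{x_0})$ is a \emph{depth-zero type}. It is a \emph{unipotent type} if $\rho_0$ is unipotent.

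For generic $x$ and $y$, the operator $\Theta_{y\mid x}\colon\ind_{K_x}^{G(F)}(\rho_x)\to\ind_{K_y}^{G(F)}(\rho_y)$ is given by averaging:
\[
(\Theta_{y\mid x}f)(g)=\int_{G(F)_{y,0+}}f(kg)\,dk .
\]
By a \emph{crossing} of $H\in\fH$ we mean a triple $(x,y,h)$ in which $x$ and $y$ are generic, $H$ is the only member of $\fH$ separating them, and $h$ is the point of $H$ on the segment $[x,y]$. Every $H$ has a crossing, and $H$ is the only member of $\fH$ through $h$. The hyperplane $H$ is \emph{relevant} if $\Theta_{x\mid y}\circ\Theta_{y\mid x}$ is not a scalar for some crossing (\cite[Definition~3.5.6]{AFMOa}).

Let $\fH_{\rel}$ be the set of relevant hyperplanes. Let $W_{\aff}$ be the group generated by the reflections in them, orthogonal for an $N_G(M)(F)$-invariant inner product. These reflections are induced by elements of $N_G(M)(F)$ (\cite[Proposition~5.3.5]{AFMOa}), so the choice of inner product does not matter. Let $S$ be the set of reflections in the walls of the chamber of $\fH_{\rel}$ containing $x_0$.

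\begin{theorem}[{\cite[Theorem~5.3.6 and Proposition~3.9.1]{AFMOa}}]\label{thm:afmo}
The group $W_{\aff}$ is an affine Weyl group with simple reflections $S$. There are a group $\Omega$, a $2$-cocycle $\mu$ on $\Omega$ and an isomorphism
\[
\cH(G(F),(K_{x_0},\rho_{x_0}))\simeq\bC[\Omega,\mu]\ltimes\cH(W_{\aff},q).
\]
The parameter at $s\in S$ is $q_s=q(\ind_{K_x}^{K_h}(\rho_x))$, where $(x,y,h)$ is any crossing of the hyperplane of $s$.
\end{theorem}

Next we describe the groups $\sfG_h$. Choose a maximal torus $\sfT$ of $\sfM$ and a character $\theta$ of $\sfT(\ff)$ such that $\rho_0$ occurs in $R_{\sfT}^{\sfM}(\theta)$. By \cite[Lemma~2.3.1]{DeB06}, $\sfT$ is the reduction of a maximal $F^{\unr}$-split $F$-torus $T$ of $M$ whose apartment $\cA$ over $F^{\unr}$ contains $x_0$. The space of translations of $\cA$ is $V=X_*(T)\otimes\bR=X_*(\sfT)\otimes\bR$. Let $\Phi_{\aff}$ be the set of affine roots of $G$ on $\cA$.

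Since $\rho_0$ is cuspidal, $\sfT$ lies in no proper Levi subgroup of $\sfM$, so its split rank is $\dim A_{\sfM}$. Since $x_0$ gives a vertex, $\dim A_{\sfM}=\dim A_M$. Therefore
\begin{equation}\label{eq:fixed}
V^\sigma=X_*(A_M)\otimes\bR,\qquad \cA^\sigma=\cA_{x_0}.
\end{equation}
For $h\in\cA_{x_0}$, the torus $\sfT$ is maximal in $\sfG_h$. The roots and coroots of $\sfG_h$ are the $\dot a$ and $\dot a^\vee$ for $a\in\Phi_{\aff}$ with $a(h)=0$. Those of $\sfM$ come from the $a$ that are also constant on $\cA_{x_0}$. So $\sfM$ is the centralizer in $\sfG_h$ of the maximal split subtorus of $\sfT$, as in \S\ref{subsec:setting}.

A locally finite set of hyperplanes is determined by its union. Hence $\fH$ consists of the zero sets in $\cA_{x_0}$ of those $a\in\Phi_{\aff}$ that are not constant on $\cA_{x_0}$. It follows that
\begin{equation}\label{eq:wall}
\parbox{0.8\textwidth}{if $H$ is the only member of $\fH$ through $h$, then an affine root vanishes at $h$ if and only if it vanishes on $H$.}
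\end{equation}

\begin{lemma}\label{lem:crossing}
Let $(x,y,h)$ be a crossing of $H\in\fH$. Then $\sfM$ has corank one in $\sfG_h$, and
\[
q\bigl(\ind_{K_x}^{K_h}(\rho_x)\bigr)=q\bigl(R_{\sfM}^{\sfG_h}(\rho_0)\bigr).
\]
This number is $1$ if and only if $\Theta_{x\mid y}\circ\Theta_{y\mid x}$ is a scalar.
\end{lemma}

\begin{proof}
By \eqref{eq:wall}, the restrictions to $V^\sigma$ of the roots of $\sfG_h$ span a line, so the corank is one. The point $h$ lies in the closures of the facets of $x$ and $y$. These facets define parabolic subgroups $\sfP$ and $\overline\sfP$ of $\sfG_h$ with Levi factor $\sfM$, which are opposite because $h$ lies between $x$ and $y$. The groups $G(F)_{x,0+}$ and $G(F)_{y,0+}$ are the preimages of $U$ and $\overline U$ in $G(F)_{h,0}$.

Put $\Gamma=K_h/G(F)_{h,0+}$, and let $\Gamma_{\sfM}$ be the image of $K_M$. The group $K_M$ fixes $\cA_{x_0}$ pointwise, so it acts on $\sfG_h$ and stabilizes $\sfP$ and $\overline\sfP$. We are thus in the setting of Section~\ref{sec:central}, with $\rho=\rho_M$. The representations $\ind_{K_x}^{K_h}(\rho_x)$ and $\ind_{K_y}^{K_h}(\rho_y)$ are the inflations of $\pi$ and $\overline\pi$. Under induction in stages, $\Theta_{y\mid x}$ and $\Theta_{x\mid y}$ are obtained from $\Theta$ and $\overline\Theta$ by the faithful functor $\ind_{K_h}^{G(F)}$. Both assertions now follow from Corollary~\ref{cor:central}.
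\end{proof}

\subsection{Unramified models and their unipotent types}

Let $\Phi_{\aff,\theta}$ be the set of $a\in\Phi_{\aff}$ such that $\dot a^\vee$ is orthogonal to $\theta$. As in \S\ref{subsec:setting}, it is stable under $\sigma$ and under its own reflections. Fix an inner product on $V$ that is invariant under $\sigma$ and under the Weyl group of $(G,T)$ over $F^{\unr}$.

\begin{definition}\label{def:model}
An \emph{unramified model} of $(G,T,\theta)$ consists of a connected reductive $F$-group $G'$, a maximal $F$-torus $T'$ of $G'$ that splits over $F^{\unr}$, and a $\sigma$-equivariant affine identification of the enlarged apartment of $T'$ over $F^{\unr}$ with $\cA$. We require that the reflections defined by the affine roots of $G'$ be exactly the $s_a$ with $a\in\Phi_{\aff,\theta}$.
\end{definition}

\begin{lemma}\label{lem:model}
An unramified model exists.
\end{lemma}

\begin{proof}
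Let $V_1$ be the span of the coroots $\dot a^\vee$ for $a\in\Phi_{\aff,\theta}$, and let $V_0$ be the common kernel of the gradients $\dot a$. Then $\cA=\cA_1\times V_0$ with $\cA_1=x_0+V_1$, compatibly with $\sigma$, and the $s_a$ act only on $\cA_1$. They generate a discrete reflection group. Its translations span $V_1$, because each $a\in\Phi_{\aff,\theta}$ has a translate $a+k\in\Phi_{\aff,\theta}$ with $k\neq0$. Choose a special point $o\in\cA_1$ for this group. By \cite[Chapter~VI, \S2.5, Proposition~8]{Bou68}, there is a reduced root system $R$ in the dual of $V_1$ such that the reflection hyperplanes are
\[
\{o+v\mid\alpha(v)=k\},\qquad\alpha\in R,\ k\in\bZ .
\]
Since $\sigma$ permutes these hyperplanes, $\sigma(o+v)=o+\lambda+\sigma(v)$ for a coweight $\lambda$ of $R$, and the linear part of $\sigma$ preserves $R$.

Let $\cG$ be the split adjoint group over $\bZ$ with split maximal torus $\cT$ and root system $R$. Identify its apartment over $F^{\unr}$ with $\cA_1$, so that the standard origin is $o$. The linear part of $\sigma$ lifts to an automorphism $\phi_0$ of $(\cG,\cT)$ over $\bZ$, namely a pinned automorphism composed with a representative of a Weyl group element. Put $\phi=\Int(\lambda(\varpi^{\pm1}))\circ\phi_0$, with the sign for which $\phi$ acts on $\cA_1$ as $\sigma$ does.

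The map $\sigma$ fixes $x_0$, so it has some finite order $m$ on $\cA_1$. Write $\phi^m=\Int(\nu(\varpi))\circ\phi_0^m$ with $\nu\in X_*(\cT)$. Since $\phi^m$ acts trivially on $\cA_1$, we have $\nu=0$, and $\phi_0^m$ is trivial on $\cT$. So $\phi_0^m$ acts on each root group by a sign, and $\phi^{2m}=1$. As $\phi$ is defined over $F$, the assignment $\sigma\mapsto\phi$ is a cocycle on the Galois group of the unramified extension of degree $2m$. Let $(G_1,T_1)$ be the corresponding twist of $(\cG_F,\cT_F)$. Frobenius acts on its apartment $\cA_1$ through $\phi$, that is, by $\sigma$.

Finally, let $Z$ be the unramified $F$-torus with cocharacter lattice $X_*(T)\cap V_0$. Then $G'=G_1\times Z$ and $T'=T_1\times Z$ form a model.
\end{proof}

Fix any unramified model $(G',T')$. Let $M'$ be the centralizer of the maximal split subtorus of $T'$, and let $\sfT'$ be the reduction of $T'$. That subtorus is $A_{M'}$, so \eqref{eq:fixed} holds for $M'$. In particular, $\cA_{x_0}$ is also the affine space attached to $M'$ and $x_0$. The reductive quotient $\sfM'$ of $M'$ at $x_0$ has the maximal torus $\sfT'$, of split rank $\dim A_{M'}$. Hence $\dim A_{\sfM'}=\dim A_{M'}$, which means that $x_0$ gives a vertex of the reduced building of $M'$.

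The descriptions following \eqref{eq:fixed} therefore apply to $G'$, and we mark the resulting objects with a prime. Every affine root of $G'$ is a multiple of a member of $\Phi_{\aff,\theta}$. So $\fH'\subseteq\fH$, and $x_0$ is generic for $G'$. Elements of $N_G(M)(F)$ and of $N_{G'}(M')(F)$ act on $V^\sigma$ through the Weyl group of $(G,T)$. Our inner product thus serves for both groups.

For $h\in\cA_{x_0}$, the Weyl group of $(\sfG'_h,\sfT')$ is generated by the linear parts of the $s_a$ with $a\in\Phi_{\aff,\theta}$ and $a(h)=0$. This is the group $W_\theta$ of $(\sfG_h,\sfT,\theta)$. In other words,
\begin{equation}\label{eq:local}
\text{condition \eqref{eq:match} holds for $\sfG_h$ and $\sfG'_h$.}
\end{equation}
Taking $h=x_0$ in Proposition~\ref{prop:finite}, we see that $\sfM'(\ff)$ has an irreducible cuspidal unipotent representation. Let $u_0$ be any such representation. Let $K_{M'}$ be either $M'(F)_{x_0,0}$ or $M'(F)_{x_0}$, and choose any irreducible representation of $K_{M'}$ containing the inflation of $u_0$. By \S\ref{subsec:review}, these data give pairs $(K'_x,u_x)$ and a unipotent type $(K'_{x_0},u_{x_0})$ for $G'$. Let $\fH'_{\rel}$, $W'_{\aff}$, $S'$ and $q'$ be the objects attached to it.

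\begin{remark}
The group $G_\theta$ of \cite[\S4.3]{Oha25} is an unramified model by its definition. Its apartment is identified equivariantly with $\cA$, and its affine roots and coroots are rescalings of those of $\Phi_{\aff,\theta}$. The Levi subgroup $M_\theta$ there is our $M'$, and the cuspidal unipotent representation chosen there is one possible $u_0$. So the next theorem includes \cite[Theorem~4.4.1]{Oha25}.
\end{remark}

\subsection{Equality of the affine Hecke algebras}

\begin{theorem}\label{thm:main}
For every unramified model and every unipotent type as above, we have $\fH_{\rel}=\fH'_{\rel}$, $W_{\aff}=W'_{\aff}$ and $S=S'$, and $q_s=q'_s$ for all $s\in S$. In particular,
\[
\cH(W_{\aff},q)\simeq\cH(W'_{\aff},q').
\]
\end{theorem}

\begin{proof}
Let $H\in\fH$, and let $(x,y,h)$ be any crossing of $H$ for $G$.

Suppose first that $H\notin\fH'$. Since $\fH'\subseteq\fH$, no member of $\fH'$ passes through $h$, so $\sfG'_h=\sfM'$. By \eqref{eq:local} and Proposition~\ref{prop:finite}, we have $q(R_{\sfM}^{\sfG_h}(\rho_0))=1$. This holds for every crossing, so Lemma~\ref{lem:crossing} shows that $H\notin\fH_{\rel}$. Also $H\notin\fH'_{\rel}$, since $\fH'_{\rel}\subseteq\fH'$.

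Suppose now that $H\in\fH'$, and let $(x',y',h')$ be any crossing of $H$ for $G'$. By \eqref{eq:wall} for $G'$, the same affine roots of $G'$ vanish at $h$ and at $h'$. So \eqref{eq:local} shows that \eqref{eq:match} holds for $\sfG_h$ and $\sfG'_{h'}$. Lemma~\ref{lem:crossing} and Proposition~\ref{prop:finite} give
\begin{equation}\label{eq:final}
q\bigl(\ind_{K_x}^{K_h}(\rho_x)\bigr)
=q\bigl(R_{\sfM}^{\sfG_h}(\rho_0)\bigr)
=q\bigl(R_{\sfM'}^{\sfG'_{h'}}(u_0)\bigr)
=q\bigl(\ind_{K'_{x'}}^{K'_{h'}}(u_{x'})\bigr).
\end{equation}
The two crossings were chosen independently, so this number depends only on $H$. By Lemma~\ref{lem:crossing}, each of the conditions $H\in\fH_{\rel}$ and $H\in\fH'_{\rel}$ says that it differs from $1$.

Hence $\fH_{\rel}=\fH'_{\rel}$. The reflection groups and the chambers containing $x_0$ then agree as well. The equality $q_s=q'_s$ follows from \eqref{eq:final} and Theorem~\ref{thm:afmo}.
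\end{proof}

\subsection{Types of Kim and Yu, and Lusztig's conjecture}\label{subsec:blocks}

For completeness we record the applications made in \cite[\S\S4.5--4.6]{Oha25}, which are deduced in the same way as there.

\begin{corollary}
Suppose that $G$ splits over a tamely ramified extension of $F$.
\begin{enumerate}[(1)]
\item Let $p\neq2$. Consider a type of Kim and Yu \textup{(\cite{KY17})}, normalized as in \cite[\S4.1]{AFMOb}, whose depth-zero datum is as in \S\ref{subsec:review}. Its Hecke algebra is isomorphic to $\bC[\Omega,\mu]\ltimes\cH(W'_{\aff},q')$, where the second factor is the affine Hecke algebra of a unipotent type for a group split over $F^{\unr}$.
\item If $p$ is prime to the order of the absolute Weyl group of $G$, then every Bernstein block of $G(F)$ is equivalent to the category of right modules over an algebra of this form.
\end{enumerate}
\end{corollary}

\begin{proof}
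By \cite[Theorem~4.4.1]{AFMOb}, the Hecke algebra in (1) is isomorphic to that of the underlying depth-zero type, for a twisted Levi subgroup of $G$. Theorems~\ref{thm:afmo} and~\ref{thm:main} then give (1).

In (2), if $p=2$ then $G$ is a torus, and each block is the module category of the group algebra of a lattice. Otherwise every block has a type as in (1), by \cite[Theorem~7.12]{Fin21}. The block is equivalent to the module category of the Hecke algebra of that type, by \cite[Theorem~4.3]{BK98}.
\end{proof}

\end{document}
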